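# BAYESIAN RATES IN POLYNOMIAL TIME FOR HIGH DIMENSIONAL GENERALIZED LINEAR MODELS: INDEPENDENT PRIORS AND ARBITRARY DESIGNS

Claude

*Autonomous unpublished manuscript*

Bayesian variable selection attains fast convergence rates however collinear the explanatory variables are. The known fast rates for polynomial-time methods need conditions on the design. We show that no such conditions are needed when the coefficients are drawn from an independent prior. In normal regression, let $\varepsilon_n$ be the rate given by the prior mass condition. For every independent prior with a mild tail bound, every design of polynomially many bounded variables and every $\eta>0$, a polynomial-time estimator attains the rate $n^\eta\varepsilon_n$. For logistic, probit, Poisson and exponential regression with bounded linear predictors we obtain $n^{1/2+\eta}\varepsilon_n^2$. Under spike-and-slab priors of subpolynomial model size, this gives the near finite-dimensional Hellinger rate of Jiang [*Ann. Statist.* **35** (2007) 1487–1511] in all five models, using few selected variables. The proof hides the true effects among simulated ones and then removes the simulated effects in stages.

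**1. Introduction.** Jiang [13] studied Bayesian variable selection (BVS) in generalized linear models (GLM) with $K\gg n$ candidate variables. If $K$ is polynomial in $n$ and the ordered coefficients decay quickly, the posterior concentrates within Hellinger distance $n^{-1/2+\eta}$ of the true density. Nothing is assumed about the dependence among the variables. The rate is governed by the prior mass near the truth, as in the general theory of Ghosal, Ghosh and van der Vaart [11]. Later refinements include [5] and [12].

These results do not say whether the rate can be achieved by an efficient computation. Guarantees for posterior sampling [15, 16, 20] and for message passing [3] assume a random or well-conditioned design. For an arbitrary design the Lasso gives only the slow rate $n^{-1/4}$, and this limitation extends to local minimizers under a large class of separable penalties [22]. For worst-case coefficients, estimators with sparse output also face complexity-theoretic obstacles [10, 21].

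We ask whether the difficulty remains when the coefficients are typical for the prior. For normal regression we prove that it essentially does not. If the prior makes the coefficients independent and satisfies the prior mass condition at rate $\varepsilon_n$, then for every $\eta>0$ a fitted density $\hat p$ can be computed in polynomial time with

$$P[d_n(\hat p,p^*)\le n^\eta\varepsilon_n]\to1,\tag{1}$$

where $d_n$ is the Hellinger distance on the design points. The prior may be sparse or dense, discrete or continuous, and different for each coefficient. The following example shows one obstacle.

EXAMPLE. Divide the columns of the design into $F$ families of equal size. Column $j$ in family $f$ is $(a_f+\epsilon b_j)/2$, where $a_f$ and $b_j$ have entries in $[-1,1]$ and $\epsilon$ is small. Give $r$ random columns the coefficients $\pm1$. On average about $r^2/(4F)$ pairs of them share a family and have opposite signs. Such a pair contributes $\epsilon(b_j-b_{j'})/2$. This can be far above the noise level and yet almost uncorrelated with every column. If $F=r^{3/2}$, there are about $\sqrt r/4$ such pairs. Fitting every $a_f$ freely would remove the cancellations, but it costs squared error $r^{3/2}/n$ instead of $r/n$. In a general design, cancellations of this kind may be approximate and may occur at many scales.

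The closest earlier result we know is due to Chandrasekaran, Meka and Stavropoulos [6]. For linear regression with an arbitrary design and a uniformly random support of size $r$, they obtain mean squared error $r^2/\sqrt n$, up to logarithms, in polynomial time. They also show that their preconditioners must treat order $r^2$ coordinates separately. For spike-and-slab priors our bound is $n^\eta r/n$, which is nearly optimal in both $r$ and $n$. Their result allows arbitrary coefficient values on the support, whereas ours draws the values from the prior. Kelner, Koehler, Meka and Rohatgi [14] treat worst-case coefficients, in polynomial time when the sparsity is fixed and the covariance has few outlying eigenvalues.

Several of our tools are borrowed. We enlarge the dictionary by sparse combinations, as in [14], and reweight it multiplicatively, in the spirit of Clarkson [7]. We also use leverage score sampling [1, 8], Gaussian data splitting [17] and the sunflower lemma [9]. The new step is to thin a simulated population of effects that contains the true ones. Each thinning supplies randomness independent of everything computed so far, and this confines all cancellations to groups of bounded size.

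**2. Notation and framework.** The design $X$ is an $n\times K$ matrix with columns $X_j$ and entries in $[-1,1]$, where $K\le n^\alpha$ for a fixed $\alpha$. Let $h=X\beta$. Given $\beta$, the responses $y_i$ are independent with densities $f(y,h_i)$ and means $\psi(h_i)$. We consider the five models of [13]: normal regression with variance 1, logistic and probit regression, and Poisson and exponential regression with the log link.

The true density is $p^*(y|x)=f(y,x^T\beta)$. For a covariate distribution $\nu_x$, put

$$d(p,p^*)^2=\int\!\!\int(\sqrt p-\sqrt{p^*})^2\,\nu_y(dy)\,\nu_x(dx),$$

where $\nu_y$ is the dominating measure. We write $d_n$ when $\nu_x$ is the empirical distribution of the rows of $X$. An estimate $\hat\beta$ gives the fitted density $\hat p=f(y,x^T\hat\beta)$. When a bound $R$ on the linear predictor is assumed, we first truncate $x^T\hat\beta$ to $[-R,R]$.

The vector $\beta$ is drawn from a prior $\Pi$. Probabilities refer to the joint law of $\beta$, the data and the estimator's randomization. By Markov's inequality, a statement such as (1) implies the corresponding frequentist statement for every $\beta$ outside a set of vanishing prior probability. Running time counts arithmetic operations and draws from the prior or from standard distributions.

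The Euclidean norm is $\|\cdot\|$. For a positive semidefinite matrix $\Sigma$, let

$$\operatorname{df}(\Sigma)=\operatorname{tr}\{\Sigma(I+\Sigma)^{-1}\}.$$

This function is increasing, concave and subadditive. It is bounded by both the rank and the trace.

**3. A prior specification.** Under $\Pi$, let $\beta_1,\dots,\beta_K$ be independent, with

$$\sum_{j=1}^K\Pi(|\beta_j|>n^\alpha)\to0.\tag{2}$$

Their laws are otherwise arbitrary and may depend on $n$. This includes discrete priors and continuous shrinkage priors with a fixed global scale. It also includes the *spike-and-slab prior*, in which each variable enters independently with probability $r_n/K$, where $r_n\ge1$, and then receives an independent coefficient.

Let $\beta'$ be an independent copy of $\beta$.

CONDITION (N) (*Prior mass*). The sequence $\varepsilon_n$ satisfies $n\varepsilon_n^2\ge1$ and

$$P[\|X\beta-X\beta'\|^2\le n\varepsilon_n^2]\ge e^{-n\varepsilon_n^2}.$$

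Up to constants, this is the usual prior mass condition averaged over the truth. No entropy or sieve condition will be needed. We use Condition (N) only to bound the *effective dimension*

$$D=E\operatorname{df}\Big(\sum_j(\beta_j-\beta_j')^2X_jX_j^T\Big).\tag{3}$$

LEMMA 1. *Condition (N) implies $D\le Cn\varepsilon_n^2$ for an absolute constant $C$. For the spike-and-slab prior, $D\le2r_n$ for every design.*

**4. Convergence results for GLM.** The estimators below are given the prior, the sequence $\varepsilon_n$ and the constants in the assumptions.

THEOREM 1. *Consider normal regression with the prior of Section 3. Assume Condition (N) or, more generally, that $1+D=O(n\varepsilon_n^2)$. For every $\eta>0$ there is an estimator $\hat\beta$, computable in time polynomial in $n$, such that with probability tending to one,*

$$d_n(\hat p,p^*)\le n^{-1/2}\|X\hat\beta-X\beta\|\le n^\eta\varepsilon_n.$$

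THEOREM 2. *Consider logistic, probit, Poisson or exponential regression, under the same assumptions on the prior. Assume also that $\Pi(\max_i|h_i|\le R)\to1$ for a constant $R$. For every $\eta>0$ there is a polynomial-time estimator such that with probability tending to one,*

$$d_n(\hat p,p^*)\le n^{1/2+\eta}\varepsilon_n^2.$$

For spike-and-slab priors the estimator selects few variables. Its guarantee then extends to the population distance used in [13].

COROLLARY 1. *Let the rows of $X$ be i.i.d. from any unknown distribution $\nu_x$ on $[-1,1]^K$, independently of $\beta$. Let $\Pi$ be a spike-and-slab prior satisfying (2). For every $\eta>0$ there is a polynomial-time estimator with the following properties, with probability tending to one.*

(i) *In normal regression, $\hat\beta$ has at most $n^\eta r_n$ nonzero components, and*
$$d(\hat p,p^*)\le n^\eta\sqrt{r_n/n}.$$

(ii) *In the other four models, suppose that $\Pi(\sum_j|\beta_j|\le R)\to1$. Then $\hat\beta$ has at most $n^\eta r_n^2$ nonzero components, and*
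$$d(\hat p,p^*)\le n^\eta r_n/\sqrt n.$$

REMARK 1 (*Near finite-dimensional rate*). If $r_n$ grows like a power of $\ln n$, as in Corollary 1 of [13], both parts give the rate $n^{-1/2+\eta}$ for every $\eta>0$. The summability assumption in (ii) holds, for example, with $N(0,r_n^{-2})$ slabs and $r_n\to\infty$. The size restriction used in [13] conditions the prior on an event of probability at least $1/2$. It therefore at most doubles our failure probabilities.

REMARK 2 (*Hyperparameters*). Theorem 1 extends to a mixture of polynomially many priors that satisfy its assumptions uniformly, for example over a grid of inclusion probabilities. Split the data into two independent copies as in Section 7. Run every estimator on the first copy, and choose among the fits by least squares on the second. The choice multiplies the squared error by a constant and adds $O(\ln n)$. The resulting rate is that of the component which generated $\beta$.

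**5. Implications for the cost of computation.** In normal regression, Theorem 1 gives total squared error at most $n^\eta(1+D)$ for every $\eta>0$. We now compare $D$ with what unlimited computation can achieve.

Suppose first that each $\beta_j$ is a scale mixture of centered normals. This covers the normal, Laplace and Cauchy slabs, and the horseshoe. An oracle who knows the latent variances $\tau_j^2$ has risk $E\operatorname{df}(\sum_j\tau_j^2X_jX_j^T)$. By concavity this is at least $E\operatorname{df}(\sum_j\beta_j^2X_jX_j^T)$. Since $(\beta_j-\beta_j')^2\le2\beta_j^2+2\beta_j'^2$, subadditivity gives

$$D\le4\inf_{\tilde h}E\|\tilde h-h\|^2,\tag{4}$$

where the infimum is over all estimators. Thus, with probability tending to one, *our loss is at most $n^\eta$ times one plus the Bayes risk of the given design.*

For a general independent prior, let $I(\beta;y)$ be the mutual information. It equals the smallest cumulative Kullback–Leibler risk for predicting $y_1,\dots,y_n$ in turn. Condition on the unordered pairs $\{\beta_j,\beta_j'\}$. Up to a known shift, $h=\sum_j\epsilon_jw_j$, where the $\epsilon_j$ are independent signs and $w_j=|\beta_j-\beta_j'|X_j/2$. By independence, Pinsker's inequality and comparison with the best linear predictor, the conditional information is at least

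$$\frac12\sum_jE\{E(\epsilon_j|y)^2\}\ge\frac12\operatorname{df}\Big(\sum_jw_jw_j^T\Big).$$

Since $y$ is independent of the pairs given $\beta$, the average conditional information is at most $I(\beta;y)$. Hence

$$D\le8I(\beta;y).\tag{5}$$

**6. General prior.** The argument does not require a scalar coefficient for each effect. Suppose that

$$h=V_1+\dots+V_m,$$

where the $V_a$ are independent random vectors in $\mathbb R^n$ whose laws can be sampled. Their supports are listed and have at most $N$ points in total, where $N\ge n$. Each support point has norm at most $N^b$. Examples are sums of independent single effects, of bounded blocks of variables, or of regression trees of bounded depth with discretized leaves. With independent copies $V_a'$, put

$$D=E\operatorname{df}\Big(\sum_a(V_a-V_a')(V_a-V_a')^T\Big).$$

THEOREM 3 (Convergence rate under a general prior). *Fix $b,c>0$ and $\eta\in(0,1]$, and let $\kappa\ge1+D$ be given. In each case below, an estimator $\hat h$ in the span of the support points can be computed in time polynomial in $N$. It satisfies the stated bound with probability $1-O(N^{-\eta/28})$, where the implied constant depends only on $b,c,\eta$.*

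(i) *If $y\sim N(h,I)$, then $\|\hat h-h\|^2\le N^\eta\kappa$.*

(ii) *Suppose that, given $(V_a)$, the $y_i$ are independent with means $\psi(h_i)$. Suppose that $\psi$ is known, $c\le\psi'\le1/c$ and $E[e^{c|y_i-\psi(h_i)|}\mid(V_a)]\le2$. Then $\|\hat h-h\|^2\le N^\eta\kappa^2$.*

**7. Proofs.** We first construct the estimator of Theorem 3 and isolate its main step as Proposition 1. The other results are then deduced from Theorem 3. Throughout, $N$ is large, and $C$ denotes a constant that does not depend on $N$.

A *sunflower* is a list of sets whose pairwise intersections all equal one set, the *core*. The remainders of the sets are the *petals*. By Erdős and Rado [9], any list of $s!\,l^{s+1}$ sets of size at most $s$, with repetitions allowed, contains a sunflower of $l$ sets. We also need the following standard fact about ridge leverage sampling (compare [1]).

LEMMA 2. *Let $\Sigma=\sum_lv_lv_l^T$ and $Q=\tau^2I+\Sigma$. With probability $1-O(1/N)$, a polynomial-time procedure selects at most $C\{1+\operatorname{df}(\Sigma/\tau^2)\}\ln N$ of the $v_l$, whose span $W$ satisfies*
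$$\operatorname{dist}(w,W)^2\le2\tau^2w^TQ^{-1}w\qquad\text{for all }w.$$

PROOF. Keep each $v_l$ independently with probability $p_l=\min\{1,24(\ln N)v_l^TQ^{-1}v_l\}$. Since $\sum_lv_l^TQ^{-1}v_l=\operatorname{df}(\Sigma/\tau^2)$, the scalar Chernoff bound controls the number kept. Let $\tilde Q=\tau^2I+\sum_{\rm kept}v_lv_l^T/p_l$. The matrix $Q^{-1/2}\tilde QQ^{-1/2}$ has mean $I$, and its nondeterministic summands have norm at most $1/(24\ln N)$. The matrix Chernoff bound [19] gives $\tilde Q\succeq Q/2$ except with probability $nN^{-3}$. Finally, $\operatorname{dist}(w,W)^2\le\tau^2w^T\tilde Q^{-1}w$. □

*Constants.* Define, in this order,

$$\delta=\eta/28,\qquad g=\lceil12(b+1)/\delta^2\rceil,\qquad s=2g,\qquad \bar g=sg,$$

$$q=\lceil(2\bar g+2b+3)/\delta\rceil,\qquad q'=q(g+2),\qquad T=2\,s!\,\{(\bar g+1)(q'+2)\}^{s+1}.$$

None of these depends on $N$. Also put

$$L=\lceil N^\delta\rceil,\qquad M=N^{3/(gT)},\qquad k=\lceil N^{2\delta}\kappa\rceil.$$

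*The population.* For each $a$, take $L$ independent copies of $V_a-V_a'$. We call these at most $N^2$ copies *individuals*, and distinguish them even when their vectors coincide. For a set $A$ of individuals, write $Y_A=\sum_{u\in A}u$. An individual has at most $N^2$ possible values, including zero. Let $\mathcal D_l$ be the set of sums of $l$ possible values. Then $|\mathcal D_l|\le N^{2l}$, and $Y_A\in\mathcal D_l$ whenever $|A|\le l$.

A *thinning* at rate $p$ keeps each living individual independently with probability $p$. A *level* consists of $T$ thinnings at rate $1/M$, then $\bar g$ at rate $1/2$, and then one at rate $N^{-3/g}$. We use a predetermined number of levels, at most $(b+1)/\delta$. An individual survives them all with probability at least $C^{-1}N^{-\delta/2}$. Hence every $a$ has a final survivor, except with probability $O(1/N)$.

The estimator draws all thinnings in advance. For each $a$, it lets the unknown true $V_a$ be the first term of one final survivor, and it simulates everything else. The vectors of the population are then independent of the thinnings. Moreover, $Y_S-h$ is known for every living set $S$, so an observation of $h$ with Gaussian noise yields one of $Y_S$ with the same noise.

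The construction will use only the dead individuals and such noisy sums. Let the *history* consist of all population vectors, together with all past thinnings, noise and randomization. *Each new thinning is independent of the history.*

*The initial subspace.* We maintain an increasing subspace $W$, and $P$ denotes the orthogonal projection onto its complement. Simulate a second, independent population, and let $\Sigma'=\sum u'u'^T$. Let $W_0$ be given by Lemma 2 with $\tau=1$, and let $P_0$ be the corresponding projection.

For an individual $u$, let $\Sigma_u$ be $\Sigma'$ with the counterpart of $u$ replaced by $u$. When Lemma 2 succeeds, the inequality $\min(1,z)\le2z/(1+z)$ gives

$$\min(1,\|P_0u\|^2)\le4u^T(I+\Sigma'+uu^T)^{-1}u\le4u^T(I+\Sigma_u)^{-1}u.$$

The expectations of the right side sum to $4E\operatorname{df}(\Sigma')\le4LD$. By Markov's inequality, with probability $1-O(N^{-\delta})$, the space $W_0$ has at most $Ck\ln N$ generators and

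$$\sum_u\min(1,\|P_0u\|^2)\le k.\tag{6}$$

Call $u$ *major* if $\|P_0u\|>1$, and *minor* otherwise. By (6) there are at most $k$ major individuals. The individuals are independent and symmetric, so the same expectation bound also gives, with probability $1-O(N^{-\delta})$,

$$\Big\|\sum_{u\in S,\ u\text{ minor}}P_0u\Big\|^2\le k\tag{7}$$

for the living set $S$ at the start and end of every level. We assume (6) and (7) from now on.

*Good states.* A state with living set $S$ and subspace $W$ is *$\sigma$-good* if the following hold.

(A) Every dead individual satisfies $\|Pu\|\le1$.

(B) The history determines a partition of $S$ into *groups* $G$ with $|G|\le g$ and $\|PY_G\|\le\sigma$. Each minor individual is a group by itself.

(C) The estimator has a polynomial-time rule which, given the vectors of any $U\subset S$, partitions $U$ into *blocks*. Each block lies in one group. The blocks in $G$ depend only on $U\cap G$, and $G$ is a block if $G\subset U$.

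The estimator need not know the groups. Condition (C) lets it recognize a group once all its members have died. The initial state is $N^{b+1}$-good, with singleton groups and blocks.

PROPOSITION 1. *Suppose that the state is $\sigma$-good and that $\tau=\sigma N^{-2\delta}\ge1$. Suppose that $T$ observations of $h$, with new independent $N(0,\tau^2I)$ errors, are available. Then one level produces a $\sigma N^{-\delta}$-good state in polynomial time, with conditional probability $1-O(N^{-\delta})$. It adds at most $CN^{6\delta}k\ln N$ generators to $W$, all from $\mathcal D_{\bar g}$.*

PROOF. Let $S=S_0\supset\dots\supset S_T$ be the living sets under the first $T$ thinnings. The projection $P$ stays fixed until the end of Step 5. A group is alive if one of its members is alive. Let $\mathcal G_t$ be the set of groups alive at time $t$. Given the history, groups survive each thinning independently, with probability at most $g/M$.

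*Step 1: Centered signals.* Let $z_t$ be $PY_S$ minus the sum of $PY_A$ over those blocks $A$ of $S\setminus S_t$ for which $\|PY_A\|\le\sigma$. It differs from $PY_{S_t}$ by a function of the dead individuals. The $t$th observation therefore gives $\tilde z_t=z_t+\tau P\zeta_t$, with $\zeta_t$ standard normal.

A *variant* of $G$ is a vector $PY_A$, with $A\subset G$, of norm at most $(g+1)\sigma$. By (B) and (C),

$$z_t=\sum_Gw_G(t),$$

where $w_G(t)$ is a variant that depends only on $G\cap S_t$ and vanishes when $G$ is dead. By (6),

$$\sum_G\ \sum_{w\text{ a variant of }G}\|w\|^2\le C\sum_u\min(\sigma^2,\|Pu\|^2)\le C\sigma^2k.\tag{8}$$

For a set $J\subset\{1,\dots,T\}$ of $g+1$ times, put

$$\lambda_t=\prod_{t'\in J\setminus\{t\}}(1-M^{t'-t})^{-1},\qquad z_J=\sum_{t\in J}\lambda_tz_t.$$

Define $\tilde z_J$ and $w_G(J)$ in the same way. The $\lambda_t$ are the Lagrange weights for extrapolating to zero from nodes proportional to $M^{-t}$. They sum to one and satisfy $|\lambda_t|\le2^g$.

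Given the history at a time $i<\min J$, the mean of $w_G(t)$ is a polynomial in $M^{i-t}$ of degree at most $g$, with zero constant term. Hence *the $w_G(J)$ are conditionally independent with mean zero.* By (8) and Markov's inequality, with probability $1-O(N^{-\delta})$,

$$\|z_J\|^2\le N^\delta\sigma^2k\qquad\text{for all }J.\tag{9}$$

*Step 2: Reweighting.* The *candidates* are the nonzero vectors in $P\mathcal D_{\bar g}$. Give them initial weights $\omega_0(v)=N^{-q\delta}$, so that $\sum_v\omega_0(v)\|v\|^2\le1$. Put

$$Q_t=\tau^2I+\sum_v\omega_t(v)vv^T,\qquad |v|_t^2=v^TQ_t^{-1}v,\qquad \phi_{t,v}(w)=\frac{v^TQ_t^{-1}w}{|v|_t}.$$

Let $\mathcal W_t$ list the vectors $PY_A$ of norm at most $(g+1)\sigma$, where $A$ is a nonempty subset of a block of $S\setminus S_t$. This list is computable. It consists of variants and includes every nonzero variant of every dead group.

A *test* is a pair $(i,J)$ with $0\le i<\min J$. It is performed at time $\max J$, and it *flags* $v$ if

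$$|\phi_{i,v}(\tilde z_J)|\ge2\ln N\qquad\text{or}\qquad\sum_{w\in\mathcal W_{i+1}}\phi_{i,v}(w)^2\ge1.$$

Let $\omega_t(v)$ be the maximum of $\omega_{t-1}(v)$ and the numbers $N^\delta\omega_i(v)$, over the tests $(i,J)$ performed at time $t$ that flag $v$.

Since $Q_i\succeq\tau^2I$, the variable $\phi_{i,v}(\tilde z_J-z_J)$ is conditionally normal with mean zero and bounded variance. There are polynomially many candidates and boundedly many tests. So all these variables are at most $\ln N$ in absolute value, except with probability $O(1/N)$. A flagged $v$ then satisfies

$$|v|_i^2\le(v^TQ_i^{-1}z_J)^2+\sum_{w\in\mathcal W_{i+1}}(v^TQ_i^{-1}w)^2.$$

For any $w$, we have $\sum_v\omega_i(v)(v^TQ_i^{-1}w)^2\le|w|_i^2\le\|w\|^2/\tau^2$. Using $Q_T\succeq Q_i$, (8) and (9), we obtain

$$\sum_v\omega_T(v)|v|_T^2\le1+N^\delta\sum_{(i,J)}\ \sum_{v\text{ flagged}}\omega_i(v)|v|_i^2\le CN^{6\delta}k.\tag{10}$$

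*Step 3: Only boundedly many groups can hide a candidate.* Fix $i<T$ and $v$. For $G\in\mathcal G_i$, let $c_G$ be the largest value of $|\phi_{i,v}|$ on a variant of $G$. Order these groups by decreasing $c_G$, breaking ties by a fixed rule, and cut the list into batches of size $B$. Let $H_i(v)$ be the first batch. Call the remaining groups in $\mathcal G_i$ *light*.

Since $M$ is a fixed power of $N$, we can choose a constant $B$ so that the following holds with probability $1-O(1/N)$: for all $i$ and $v$, each full batch contains a group that dies at time $i+1$. That group's $c_G$ bounds all values in the next batch, so

$$\sum_{G\text{ light}}c_G^2\le B\sum_{w\in\mathcal W_{i+1}}\phi_{i,v}(w)^2.\tag{11}$$

By Step 1 and Hoeffding's inequality, with probability $1-O(1/N)$, all tests and candidates also satisfy

$$\Big|\sum_{G\text{ light}}\phi_{i,v}(w_G(J))\Big|\le(\ln N)\Big(\sum_{G\text{ light}}c_G^2\Big)^{1/2}.\tag{12}$$

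Now let $\mathcal A$ be a set of at most $s$ groups that are alive throughout $J$, with $w_G(t)=w_G$ constant for $t\in J$. Suppose that $v=\sum_{G\in\mathcal A}w_G\ne0$ and that

$$H_i(v)\cap\mathcal G_{\min J}\subset\mathcal A.\tag{13}$$

Since $w_G(J)=w_G$ on $\mathcal A$ and $\phi_{i,v}(v)=|v|_i$,

$$\phi_{i,v}(z_J)=|v|_i-\sum_{G\in\mathcal A,\ G\text{ light}}\phi_{i,v}(w_G)+\sum_{G\text{ light}}\phi_{i,v}(w_G(J)).$$

If $v$ is not flagged, the left side is at most $3\ln N$ in absolute value, and the right side of (11) is at most $B$. Therefore

$$\text{either }(i,J)\text{ flags }v,\qquad\text{or }|v|_i\le C\ln N.\tag{14}$$

*Step 4: Closures are small at most times.* Put $\operatorname{cl}_0(G)=\{G\}$. For $t\ge1$ and $G\in\mathcal G_t$, let $\operatorname{cl}_t(G)$ be the smallest $\mathcal E\subset\mathcal G_t$ that contains $G$ and satisfies:

(a) $\operatorname{cl}_{t-1}(G')\cap\mathcal G_t\subset\mathcal E$ for every $G'\in\mathcal E$;

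(b) $H_i(v)\cap\mathcal G_t\subset\mathcal E$ for every $i<t$ and every candidate $v=PY_A$ with $A\subset\bigcup_{G'\in\mathcal E}G'$.

These properties are preserved by intersections, so the closure exists. The relation $G'\in\operatorname{cl}_t(G)$ is transitive. By (a), it grows with $t$ among the groups that remain alive. We claim that with probability $1-O(1/N)$,

$$\sum_{t=1}^T|\operatorname{cl}_t(G)|\le gT\qquad\text{for every }G\in\mathcal G_T.\tag{15}$$

Let $t^*$ be the first time at which the corresponding partial sum exceeds $gT$ for some living group. Fix $G$, and explore its closures at the times $t\le\min(t^*,T)$. At time $t$, first ask whether $G$ has survived. If so, ask once about each group required by (a) and (b), given the survivors found so far. Stop when the total number of positive answers, over all times, reaches $gT+1$.

The sets $\operatorname{cl}_{t-1}(\cdot)$ and $H_i(\cdot)$, $i<t$, are determined before the $t$th thinning. They have bounded size for $t\le t^*$. Thus the total number of questions is bounded by a constant. Each answer is positive with conditional probability at most $g/M$. The probability of reaching $gT+1$ positive answers is therefore at most $CM^{-gT}=CN^{-3}$. A union bound over at most $N^2$ groups proves (15).

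*Step 5: A stable core.* Fix $G\in\mathcal G_T$. By (15), $|\operatorname{cl}_t(G)|\le s$ for at least $T/2$ times. Among these, the sunflower lemma gives $(\bar g+1)(q'+2)$ times whose closures form a sunflower. Call its core $\mathcal E$.

The groups in $\mathcal E$ contain at most $\bar g$ individuals, each of which dies at most once. So we can select sunflower times

$$t_0<t_1<\dots<t_{q'+1}$$

during whose span none of these individuals dies. The vectors $w_{G'}(t)$, $G'\in\mathcal E$, are then constant over this span. By (a), a group in a closure of $G$ remains in all later ones while it lives. Hence

$$\operatorname{cl}_{t_l}(G)\cap\mathcal G_{t_{l+1}}=\mathcal E,\qquad0\le l\le q'.\tag{16}$$

Put $t(G)=t_{q'}$. Take any $G'\in\operatorname{cl}_{t(G)}(G)\cap\mathcal G_T$, and let

$$\mathcal A=\operatorname{cl}_{t(G)}(G')\cap\mathcal E,\qquad v=\sum_{G''\in\mathcal A}w_{G''}(t_0).$$

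We show that $|v|_T\le C\ln N$, and may assume $v\ne0$. For $l=0,g+2,\dots,(q-1)(g+2)$, consider the test

$$i=t_l,\qquad J=\{t_{l+2},\dots,t_{l+g+2}\}.$$

Property (b) for $\operatorname{cl}_{t_{l+1}}(G)$, together with (16), gives $H_i(v)\cap\mathcal G_{\min J}\subset\mathcal E$. Property (b) for $\operatorname{cl}_{t(G)}(G')$ gives $H_i(v)\cap\mathcal E\subset\mathcal A$. Thus (13) holds for all $q$ tests.

If one of them does not flag $v$, then (14) gives the bound. Otherwise all $q$ flag it. Each test after the first uses the weights from the time at which its predecessor was performed. So $\omega_T(v)\ge N^{q\delta}\omega_0(v)=1$, and $|v|_T\le1$.

Now apply Lemma 2 to $Q_T$ and add the selected candidates to $W$. This is equivalent to adding their preimages in $\mathcal D_{\bar g}$. Also add all dead major individuals. By (10), at most $CN^{6\delta}k\ln N$ vectors are added. Let $P^{(0)}$ be the new projection, so that $\|P^{(0)}v\|\le C\tau\ln N$.

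The vector $v$ is the projected sum of a set of at most $\bar g$ individuals. By (16), the members of this set that lie in $S_T$ are exactly

$$A(G,G')=S_T\cap\bigcup_{G''\in\operatorname{cl}_{t(G)}(G')}G''.$$

The other members are dead, and each now has projected norm at most one. Hence

$$|A(G,G')|\le\bar g,\qquad\|P^{(0)}Y_{A(G,G')}\|\le\rho_0:=C\tau\ln N.\tag{17}$$

We next show that *the indicator of $S_T$ lies in the linear span of the indicators of the sets $A(G,G')$.* Call two groups of $\mathcal G_T$ equivalent at time $t$ if each lies in the other's closure. Identify a set of groups with its surviving individuals. The closure of $G'$ is the disjoint union of its own class and classes with strictly smaller closures. By induction within $\operatorname{cl}_{t(G)}(G)$, the indicator of the class of $G$ at time $t(G)$ lies in the span. Classes grow with time, so the classes obtained for different $G$ are nested or disjoint. The maximal ones partition $S_T$, which proves the assertion.

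*Step 6: Recognizable groups.* Perform the $\bar g$ thinnings at rate $1/2$. After each, add the dead major individuals to $W$. Denote the projections by $P^{(1)},\dots,P^{(\bar g)}$, and put $\rho_{i+1}=2\rho_i+\bar g$.

Let $\mathcal S_i$ consist of the nonempty sets $A\subset S_T$ with $|A|\le\bar g$ and $\|P^{(i)}Y_A\|\le\rho_i$. For $i<\bar g$, call $A\in\mathcal S_i$ *irreducible at stage $i$* if no nonempty proper subset $A'$ satisfies

$$\|P^{(i+1)}Y_{A'}\|\le\rho_i+\bar g.\tag{18}$$

Any other member of $\mathcal S_i$ splits into two smaller members of $\mathcal S_{i+1}$. Hence every member of $\mathcal S_0$ is a disjoint union of irreducible sets. By Step 5, the indicator of $S_T$ lies in the span of their indicators. An irreducible set containing a minor individual is a singleton.

Put $l=\lceil\ln^2N\rceil$. Suppose that $A'$ is the core of a sunflower in $\mathcal S_i$ with $l$ nonempty petals. The family $\mathcal S_i$ is determined before the next thinning. After that thinning, some petal is entirely dead, except with probability at most $(1-2^{-\bar g})^l$. Subtracting this petal shows that $A'$ satisfies (18). There are polynomially many possible cores, so this holds for all of them with probability $1-O(1/N)$.

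Consequently, no $l+1$ distinct irreducible sets of one stage form a sunflower with a nonempty core. By the sunflower lemma, each individual lies in at most $(\ln N)^C$ irreducible sets.

Join two individuals when they lie in a common irreducible set. This graph has maximum degree at most $\Delta=(\ln N)^C$. Perform the last thinning, at rate $N^{-3/g}$, and let $S'$ be the set of survivors. The new groups are the connected components of the graph induced on $S'$.

A vertex lies in at most $(e\Delta)^{g+1}$ connected sets of size $g+1$. The probability that some component has more than $g$ members is therefore at most

$$N^2(e\Delta N^{-3/g})^{g+1}=O(1/N).$$

Each trace $A\cap S'$ of an irreducible set lies in one component. Thus the indicator of a component $G$ lies in the span of the indicators of the traces inside $G$. These are zero-one vectors in dimension at most $g$. By Cramer's rule, at most $g$ of them suffice, with coefficients bounded by $g!$.

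Add the remaining dead major individuals to $W$. The sum over each trace now has projected norm at most $\rho_{\bar g}+\bar g$. So the sum over $G$ has projected norm at most $C\tau\ln N\le\sigma N^{-\delta}$. This proves (A) and (B).

For (C), let $U\subset S'$ be given. Enumerate the irreducible subsets of $U\cup(S_T\setminus S')$, all of whose vectors are known. Join members of $U$ that lie in a common such set, and take the connected components as blocks. An irreducible set meeting $G$ has its whole trace in $G$, so this rule has the three required properties. All enumerations in the construction are over sets of bounded size, and take polynomial time. □

The next lemma converts a good state into an estimate.

LEMMA 3. *Suppose that the state is $\sigma$-good, with $\sigma\ge1$ and $\dim W\le N^{7\delta}k$. Suppose that $y$ follows the model of Theorem 3(ii) and, given $(V_a)$, is independent of the construction. Then in polynomial time one can find $\hat h$ such that, with probability $1-O(N^{-\delta})$,*
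$$\|\hat h-h\|^2\le CN^{8\delta}k\sigma.$$
*Moreover, $\hat h$ is the sum of the known vector $h-Y_S$, an element of $W$, and a linear combination of at most $\lceil k\sigma\rceil$ elements of $\mathcal D_g$.*

PROOF. Let

$$\mathcal V=\{v\in P\mathcal D_g:\|v\|\le\sigma\},\qquad\mathcal C=(h-Y_S)+W+k\operatorname{conv}(\mathcal V).$$

There are at most $k$ groups of major individuals, and $0\in\mathcal V$. So (B) and (7) give a point $h^\circ\in\mathcal C$ with $\|h^\circ-h\|^2\le k$.

Take $\Psi$ with $\Psi'=\psi$. Let $\tilde h$ minimize the convex function $\sum_i\{\Psi(z_i)-y_iz_i\}$ over $z\in\mathcal C$, to within one. With $\xi=y-\psi(h)$, comparison with $h^\circ$ gives

$$\frac c2\|\tilde h-h\|^2\le\frac k{2c}+1+\|(I-P)\xi\|\,\|\tilde h-h^\circ\|+2k\max_{v\in\mathcal V}|\xi^Tv|.$$

By Markov's inequality, $\|(I-P)\xi\|^2\le N^{8\delta}k$. By Bernstein's inequality and a union bound, the maximum is at most $\sigma\ln^2N$. Both statements hold with probability $1-O(N^{-\delta})$, and they give the required bound for $\tilde h$.

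Finally, use Maurey's sampling argument. Replace the convex combination in $\tilde h$ by the average of $\lceil k\sigma\rceil$ independent draws from it. The expected squared change is at most $k^2\sigma^2/\lceil k\sigma\rceil\le k\sigma$. Markov's inequality completes the proof. □

PROOF OF THEOREM 3. Start with $\sigma=N^{b+1}$. In both cases we apply Proposition 1 at most $(b+1)/\delta$ times, so $W$ has at most $N^{7\delta}k$ generators.

(i) The construction and the final fit need a bounded number $l$ of observations. Take independent standard normal vectors $\zeta_1,\dots,\zeta_l$, with average $\bar\zeta$. Given $h$, the vectors $y+\sqrt l(\zeta_j-\bar\zeta)$ are independent $N(h,lI)$.

Run a level whenever $\sigma>N^{3\delta}$. Then $\tau^2>N^{2\delta}\ge l$, so adding further noise supplies the observations required by Proposition 1. At the end, apply Lemma 3 to an unused copy, with $\psi(z)=z$ and a suitable constant $c$. The squared error is at most $CN^{11\delta}k\le N^\eta\kappa$.

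(ii) Run a level whenever $\sigma>N^{15\delta}k$. First consider an ideal run, in which the Gaussian observations are supplied independently of $y$ given $(V_a)$. At the start of each level, Lemma 3 applied to $y$ gives, with probability $1-O(N^{-\delta})$,

$$\|\hat h-h\|^2\le CN^{-7\delta}\sigma^2=CN^{-3\delta}\tau^2.$$

The actual estimator uses $T$ draws from $N(\hat h,\tau^2I)$ in place of $T$ draws from $N(h,\tau^2I)$. The total variation distance between these two laws is at most $\sqrt T\|\hat h-h\|/\tau=O(N^{-\delta})$. We can therefore couple the runs, level by level, so that they coincide with probability $1-O(N^{-\delta})$. A final application of Lemma 3 gives squared error at most $CN^{23\delta}k^2\le N^\eta\kappa^2$. □

PROOF OF LEMMA 1. Let $U$ have columns $u_j=(\beta_j-\beta_j')X_j$, and put $F=\operatorname{df}(UU^T)$. For the spike-and-slab prior, $D=EF\le E\operatorname{rank}(U)\le2r_n$.

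In general, let $A=U^T(I+UU^T)^{-1}U$. Then $0\preceq A\preceq I$ and $\operatorname{tr}A=F$. By the Sherman–Morrison formula, deleting $u_j$ decreases $F$ by an amount between $0$ and $A_{jj}$. Thus $F$ is a self-bounding function of the independent columns. The inequality $P(F\le EF-t)\le e^{-t^2/(2EF)}$ of [4] gives $P(F\le D/2)\le e^{-D/8}$.

By symmetry, $X\beta-X\beta'$ has the law of $U\epsilon$, where $\epsilon$ is an independent vector of random signs. We have $\|U\epsilon\|^2\ge\epsilon^TA\epsilon$ and $\operatorname{tr}A^2\le F$. The Hanson–Wright inequality [18] gives $P(\epsilon^TA\epsilon\le F/2\mid U)\le2e^{-c_0F}$ for an absolute constant $c_0>0$. If $D\ge4n\varepsilon_n^2$, Condition (N) now implies

$$e^{-n\varepsilon_n^2}\le e^{-D/8}+2e^{-c_0D/2}.$$

Since $n\varepsilon_n^2\ge1$, it follows that $D\le Cn\varepsilon_n^2$. □

PROOF OF THEOREMS 1 AND 2. We may assume $\eta\le1$. Replace $\beta_j$ by zero if $|\beta_j|>n^\alpha$, and otherwise round it to the nearest multiple of $1/(nK)$. By (2), with probability tending to one, no $h_i$ changes by more than $1/n$. In all five models the Hellinger distance is Lipschitz in the linear predictor on bounded sets, and in the normal model it is globally Lipschitz. So the joint law of $(\beta,y)$ changes by $o(1)$ in total variation if $y$ is generated from the rounded coefficients.

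The rounded effects $V_j$ satisfy the assumptions of Section 6 with $N=\lceil n^{3\alpha+2}\rceil$ and $b=1$. Their effective dimension is at most $2D+o(1)$. This follows from subadditivity, using the trace bound for rounding errors and the rank bound for truncated coordinates.

For Theorem 2, replace $\psi$ outside $[-R-1,R+1]$ by its tangent lines at the endpoints. If some rounded $h_i$ lies outside this interval, redefine $y=\psi(h)$. This changes the model only on an event of vanishing probability. The modified model satisfies the assumptions of Theorem 3(ii).

Apply Theorem 3 with $\kappa=n^{1+\eta/2}\varepsilon_n^2$, choosing its exponent so that its loss factor is at most $n^{\eta/2}$. The resulting $\hat h$ is a combination $X\hat\beta$ of the columns. Dividing its squared error by $n$ and using the Lipschitz bounds proves both theorems. □

PROOF OF COROLLARY 1. By Lemma 1, we may take $\kappa=1+2r_n$ for every design, also after rounding. Let $\eta'>0$ be small. Put $l=\lceil n^{\eta'}r_n\rceil$ in (i), and $l=\lceil n^{\eta'}r_n^2\rceil$ in (ii). Apply Theorem 3 conditionally on $X$, with a sufficiently small exponent. Then $\|X(\hat\beta-\beta)\|^2\le l$ with probability tending to one.

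Each element of $\mathcal D_{\bar g}$ involves at most $\bar g$ columns. The expected number of columns involved in $h-Y_S$ is at most $2Lr_n$. The representation in Lemma 3 and the bound on the generators of $W$ therefore show that $\hat\beta$ has at most $l$ nonzero components, with probability tending to one. The same is true of $\beta$.

Consider the sets $\{x:|x^T\theta|>t\}$, where $t\ge0$ and $\theta$ has at most $2l$ nonzero components. Their growth function at $2n$ points is at most $\exp(Cl\ln n)$. Let $\nu_n$ be the empirical distribution of the rows. The relative deviation inequality [2] gives, with probability tending to one,

$$\nu_x(A)\le2\nu_n(A)+Cl(\ln n)/n$$

for all these sets $A$. Integrating over $t^2\in[0,1]$ yields

$$\int\min\{1,(x^T(\hat\beta-\beta))^2\}\,\nu_x(dx)\le Cl(\ln n)/n.$$

In the normal model, $d(\hat p,p^*)^2$ is at most a constant times the left side. The same holds in (ii), because $|x^T\beta|\le R$ and the fitted predictor is truncated. Take $\eta'<\eta$. □

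**8. Discussion.** In normal regression with an independent prior, collinearity does not prevent the Bayesian rate from being achieved in polynomial time, apart from an arbitrarily small power of $n$. For scale mixtures of normals, (4) makes this a comparison with the Bayes risk of the design at hand. For the other GLM, we obtain the near finite-dimensional rate of [13] when the effective dimension is subpolynomial.

The results have three limitations. First, they concern coefficients typical for the prior, whereas the statistical bounds of [13] hold at every coefficient vector in its class. We also compute an estimate, and do not sample from the posterior.

Second, the algorithm is not practical. The degree of its running time is of order $\eta^{-4}$, and its constants are very large. We do not know whether the factor $n^\eta$ can be replaced by a power of $\ln n$.

Third, the bound for the nonnormal models is quadratic in the effective dimension. The loss comes only from simulating Gaussian observations in the proof of Theorem 3(ii). Whether the rate $n^\eta\varepsilon_n$ can be attained in these models for every independent prior remains open.

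## REFERENCES

[1] ALAOUI, A. and MAHONEY, M. W. (2015). Fast randomized kernel ridge regression with statistical guarantees. In *Advances in Neural Information Processing Systems* **28**.

[2] ANTHONY, M. and SHAWE-TAYLOR, J. (1993). A result of Vapnik with applications. *Discrete Appl. Math.* **47** 207–217.

[3] BARBIER, J., KRZAKALA, F., MACRIS, N., MIOLANE, L. and ZDEBOROVÁ, L. (2019). Optimal errors and phase transitions in high-dimensional generalized linear models. *Proc. Natl. Acad. Sci. USA* **116** 5451–5460.

[4] BOUCHERON, S., LUGOSI, G. and MASSART, P. (2000). A sharp concentration inequality with applications. *Random Structures Algorithms* **16** 277–292.

[5] CASTILLO, I., SCHMIDT-HIEBER, J. and VAN DER VAART, A. (2015). Bayesian linear regression with sparse priors. *Ann. Statist.* **43** 1986–2018.

[6] CHANDRASEKARAN, G., MEKA, R. and STAVROPOULOS, K. (2025). Sparse linear regression is easy on random supports. arXiv:2511.06211.

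[7] CLARKSON, K. L. (1995). Las Vegas algorithms for linear and integer programming when the dimension is small. *J. ACM* **42** 488–499.

[8] COHEN, M. B., LEE, Y. T., MUSCO, C., MUSCO, C., PENG, R. and SIDFORD, A. (2015). Uniform sampling for matrix approximation. In *Innovations in Theoretical Computer Science*.

[9] ERDŐS, P. and RADO, R. (1960). Intersection theorems for systems of sets. *J. London Math. Soc.* **35** 85–90.

[10] FOSTER, D., KARLOFF, H. and THALER, J. (2015). Variable selection is hard. In *Conference on Learning Theory*.

[11] GHOSAL, S., GHOSH, J. K. and VAN DER VAART, A. W. (2000). Convergence rates of posterior distributions. *Ann. Statist.* **28** 500–531.

[12] JEONG, S. and GHOSAL, S. (2021). Posterior contraction in sparse generalized linear models. *Biometrika* **108** 367–379.

[13] JIANG, W. (2007). Bayesian variable selection for high dimensional generalized linear models: Convergence rates of the fitted densities. *Ann. Statist.* **35** 1487–1511.

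[14] KELNER, J., KOEHLER, F., MEKA, R. and ROHATGI, D. (2023). Feature adaptation for sparse linear regression. arXiv:2305.16892.

[15] KUMAR, S., SARKAR, P., TIAN, K. and ZHU, Y. (2025). Spike-and-slab posterior sampling in high dimensions. arXiv:2503.02798.

[16] KUMAR, S., SARKAR, P., TIAN, K. and ZHU, Y. (2026). High-magnetization sampling at low temperatures: Ising models and Bayesian sparse linear regression. arXiv:2609.08873.

[17] RASINES, D. G. and YOUNG, G. A. (2023). Splitting strategies for post-selection inference. *Biometrika* **110** 597–614.

[18] RUDELSON, M. and VERSHYNIN, R. (2013). Hanson–Wright inequality and sub-Gaussian concentration. *Electron. Commun. Probab.* **18** no. 82.

[19] TROPP, J. A. (2012). User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.* **12** 389–434.

[20] YANG, Y., WAINWRIGHT, M. J. and JORDAN, M. I. (2016). On the computational complexity of high-dimensional Bayesian variable selection. *Ann. Statist.* **44** 2497–2532.

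[21] ZHANG, Y., WAINWRIGHT, M. J. and JORDAN, M. I. (2014). Lower bounds on the performance of polynomial-time algorithms for sparse linear regression. In *Conference on Learning Theory*.

[22] ZHANG, Y., WAINWRIGHT, M. J. and JORDAN, M. I. (2017). Optimal prediction for sparse linear models? Lower bounds for coordinate-separable M-estimators. *Electron. J. Stat.* **11** 752–799.
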